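\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Sharp and polynomial bounds for Meyer sets]{Sharp and polynomial bounds in the characterisation of Meyer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset\RR^d$ have positive upper uniform density, and let the density of $A-A$ be at most $K$ times larger. We cover $A$ by $O_K(1)$ translates of a cut-and-project set of comparable density with at most $\log_2K$ internal dimensions, which is optimal. If $O(\log K)$ internal dimensions are allowed, then the number of translates and the loss in density are polynomial in $K$. None of the bounds depends on $d$.
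\end{abstract}

\maketitle

\section{Introduction}

Quasicrystals are modelled by point sets which have long-range order without being periodic; see \cite{BG} for background. The basic examples are the \emph{cut-and-project sets}
\[
M=\pi_1\big(\Gamma\cap(\RR^d\times\Omega)\big).
\]
Here $\Gamma$ is a lattice in $\RR^d\times\RR^e$, the \emph{window} $\Omega\subset\RR^e$ is open and bounded, and $\pi_1,\pi_2$ are the projections onto the two factors. We call $e$ the number of \emph{internal dimensions}. The lattice is \emph{irreducible} if $\pi_1|_\Gamma$ is injective and $\pi_2(\Gamma)$ is dense. As in \cite{Ko}, this is not part of the definition.

The upper uniform density of $A\subset\RR^d$ is
\[
D^+(A)=\limsup_{R\to\infty}\ \sup_{x\in\RR^d}\ (2R)^{-d}\,\big|A\cap(x+(-R,R)^d)\big|,
\]
and $D^-(A)$ is defined with $\liminf$ and $\inf$. A set is relatively dense if it meets all cubes of some fixed size. The sets described by the following theorem are known as Meyer sets. The theorem combines work of Meyer \cite{Me}, Lagarias \cite{La}, and Lev and Olevskii \cite{LO}; for this formulation see \cite[Thm.~1.1 and Prop.~3.2]{Ko}.

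\begin{theorem}\label{thm:meyer}
A relatively dense set $A\subset\RR^d$ has $D^+(A-A)<\infty$ if and only if $A\subset F+M$ for a finite set $F$ and a cut-and-project set $M$. The lattice defining $M$ can be taken irreducible.
\end{theorem}

Konieczny \cite{Ko} deduced this from the Freiman--Ruzsa theorem and obtained a quantitative form \cite[Thm.~1.3]{Ko}: if $A$ is relatively dense and $D^+(A-A)<KD^-(A)$ with $K\ge2$, then $O((d+\log K)^7)$ internal dimensions are enough. His argument allows any exponent above $6$, and he suggested $O(d+\log K)$ as a plausible bound. His theorem does not bound $|F|$ or the density of $M$.

We work under the weaker hypothesis
\begin{equation}\label{eq:hyp}
0<D^+(A)<\infty,\qquad D^+(A-A)\le K\,D^+(A),
\end{equation}
in which $A$ need not be relatively dense. Our first result determines the number of internal dimensions exactly, and bounds the other two parameters in terms of $K$ alone.

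\begin{theorem}\label{thm:sharp}
For each $K\ge1$ there is a constant $C(K)$ with the following property. If $d\ge1$ and $A\subset\RR^d$ satisfies \eqref{eq:hyp}, then $A\subset F+M$ for a cut-and-project set $M$ whose window is a cube in $\RR^e$, where
\[
e\le\log_2K,\qquad |F|\le C(K),\qquad D^+(M-M)\le C(K)\,D^+(A).
\]
\end{theorem}

The value $\lfloor\log_2K\rfloor$ is optimal for all $d$ and $K$ (Proposition \ref{prop:opt}). In this dimension $C(K)$ cannot be locally bounded. Indeed, $\ZZ+\sqrt2\,\{0,1,\dots,n\}$ satisfies \eqref{eq:hyp} with $K=2-1/(n+1)$ and is not covered by $n$ translates of any lattice in $\RR$. Our second result shows that giving up a constant factor in the dimension makes all losses polynomial.

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ with the following property. If $d\ge1$, $K\ge2$ and $A\subset\RR^d$ satisfies \eqref{eq:hyp}, then $A\subset F+M$ for a cut-and-project set $M$ with $e$ internal dimensions, where
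\[
e\le C\log K,\qquad |F|\le K^C,\qquad D^+(M-M)\le K^C D^+(A).
\]
\end{theorem}

Conversely, the conclusion gives $D^+(A-A)\le|F|^2D^+(M-M)\le K^{3C}D^+(A)$. Thus Theorem \ref{thm:poly} characterises \eqref{eq:hyp} up to a power of $K$. Its window need not be convex. A version with convex windows would be the counterpart of the polynomial Freiman--Ruzsa conjecture for convex progressions, and we do not prove it.

Both proofs first transfer the problem to an abelian Lie group, with an arbitrarily small loss in $K$. This avoids the factor $2^d$ which arises in \cite{Ko} from truncating $A$ to a cube. The transfer uses the Kronecker factor, a familiar tool for sumsets of dense sets (see \cite{BF}) which is applied to point processes in \cite{ABC}. Theorem \ref{thm:sharp} then follows from a form of the Freiman--Bilu theorem \cite{Bi,GT} and a limiting argument adapted from \cite{Ko}.

Theorem \ref{thm:poly} requires more. Gowers, Green, Manners and Tao proved the weak polynomial Freiman--Ruzsa theorem in $\ZZ^n$ \cite{GMT,GGMT1}, and obtained bounds $K^{O(m^3)}$ in groups of exponent $m$ \cite{GGMT2}. In general abelian groups, Raghavan \cite{Ra} obtained convex progressions of dimension $O(\log K\log\log K)$ with losses $K^{O(\log\log K)}$. Periodic subsets of $\ZZ^d$ involve arbitrary finite abelian groups, so we need polynomial bounds which are uniform in the torsion. We prove them in Section \ref{sec:quant}.

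\section{Additive combinatorics}

\subsection{Basic definitions}
For a set $X$ in an abelian group, $jX$ is the $j$-fold sumset. We say that $X$ is \emph{$c$-covered} by $Y$ if $X\subset F+Y$ with $|F|\le c$. We use three standard facts about finite non-empty sets \cite[Ch.~2 and 6]{TV}.
\begin{itemize}
\item (Ruzsa's covering lemma) $X$ is $|X+Y|/|Y|$-covered by $Y-Y$.
\item (Pl\"unnecke--Ruzsa) If $|X-X|\le K|X|$ then $|iX-jX|\le K^{i+j}|X|$. Hence $j(X-X)$ is $K^{2j+1}$-covered by $X-X$.
\item (Balog--Szemer\'edi--Gowers) If $K\ge2$ and $x_1+x_2=x_3+x_4$ has at least $|X|^3/K$ solutions in $X$, then some $X'\subset X$ has $|X'|\ge K^{-O(1)}|X|$ and $|X'-X'|\le K^{O(1)}|X'|$.
\end{itemize}
A \emph{coset progression} of rank $k$ is a set
\begin{equation}\label{eq:prog}
P=N+\{j_1v_1+\dots+j_kv_k : j_i\in\ZZ,\ |j_i|\le L_i\},
\end{equation}
where $N$ is a finite subgroup and the $L_i$ are positive integers. It is \emph{proper} if each element has only one such representation. Note that $tP$ is $t^k$-covered by $P$.

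\subsection{Freiman--Bilu}
We need the Freiman--Bilu theorem for difference sets in groups with torsion. The compression argument below is that of Green and Tao \cite{GT}.

\begin{lemma}\label{lem:bilu}
Let $X$ be a finite non-empty subset of an abelian group with $|X-X|\le K|X|$. There is a coset progression $P$ of rank $k=\lfloor\log_2K\rfloor$ such that $X$ is $O_K(1)$-covered by $P$, and $P$ is $O_K(1)$-covered by $X-X$.
\end{lemma}

\begin{proof}
By the Green--Ruzsa theorem \cite{GR} and \cite[Cor.~1.18]{TV2}, a translate of $X$ lies in a coset progression $P'$ of rank $n=O_K(1)$ and size $O_K(|X|)$ such that $2P'$ is proper. By the covering lemma, $P'$ is $O_K(1)$-covered by $X-X$. If $n\le k$, add zero steps to $P'$. Otherwise put $m=k+1$ and order the sides so that $L_1\ge\dots\ge L_n$. It suffices to show that $L_m=O_K(1)$, since we can then discard all but the first $k$ steps.

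Let $Q=\ZZ^m\cap\prod_{i\le m}[-L_i,L_i]$. For non-empty $U,V\subset Q$ we claim that
\begin{equation}\label{eq:bm}
|U+V|\ge2^m\min(|U|,|V|)-O_m(|Q|/L_m).
\end{equation}
Translate $Q$ so that its lowest corner is $0$. Compressing both sets in a coordinate direction does not increase $|U+V|$, so we may assume that $U$ and $V$, and hence $U+V$, are down-sets. The Brunn--Minkowski inequality for $U+[0,1]^m$ and $V+[0,1]^m$ gives $|U+V+\{0,1\}^m|\ge2^m\min(|U|,|V|)$. Only $O_m(|Q|/L_m)$ points of $U+V+\{0,1\}^m$ have a zero coordinate, and the others lie in $U+V+(1,\dots,1)$. This proves \eqref{eq:bm}.

Since $2P'$ is proper, we may regard $X$ as a subset of $\ZZ^n\times N$ without changing $|X-X|$. Fixing all but the first $m$ coordinates cuts $X$ into at most $|P'|/|Q|$ non-empty slices $X_y\subset Q$. If $X_z$ is the largest, then
\[
K|X|\ge\sum_y|X_y-X_z|\ge2^m|X|-O_K(|X|/L_m).
\]
As $K<2^m$, we get $L_m=O_K(1)$.
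\end{proof}

\subsection{Continuous variants}
An \emph{elementary group} is a group $H=\RR^a\times\TT^m\times E$, where $\TT=\RR/\ZZ$ and $E$ is a finitely generated discrete abelian group. Closed subgroups of elementary groups are elementary. We write $\mu$ for a Haar measure on $H$ and put $H_n=(\frac1n\ZZ)^a\times(\frac1n\ZZ/\ZZ)^m\times E$.

\begin{lemma}\label{lem:grid}
Let $U\subset H$ be open and relatively compact, let $B=\overline{U-U}$, and suppose that $\mu(B)<K\mu(U)$. For large $n$, the set $U_n=U\cap H_n$ is non-empty and $|U_n-U_n|\le K|U_n|$.
\end{lemma}

\begin{proof}
Let $w_n$ be the covolume of $H_n$. Since $U$ is open and $B$ is compact, $\liminf w_n|U_n|\ge\mu(U)$ and $\limsup w_n|B\cap H_n|\le\mu(B)$.
\end{proof}

\section{Quasicrystals}

\subsection{Basic definitions}
Euclidean spaces carry the supremum norm, and tori the quotient norm. The density $D^+$ is subadditive and translation invariant. It is finite exactly for the sets with a bounded number of points in each unit cube.

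A \emph{model} consists of a subgroup $\Lambda\le\RR^d$, an elementary group $H$ with Haar measure $\mu$, and a homomorphism $x\mapsto x^*$ from $\Lambda$ to $H$, such that the sets $\Lambda(W)=\{x\in\Lambda:x^*\in W\}$ satisfy
\begin{equation}\label{eq:model}
D^+(\Lambda(W))\le\mu(W)\qquad\text{for all compact }W\subset H.
\end{equation}
If $A\subset\Lambda$ and $A^*$ is $c$-covered by $W$, then $A$ is $c$-covered by $\Lambda(W-W)$. To see this, choose a point of $A$ above each translate of $W$ that meets $A^*$.

\subsection{Limits of sets}\label{ssec:limits}
Subsets $Y_n$ of an elementary group converge to $Y$ in the sense of Kuratowski if each point of $Y$ is a limit of points $y_n\in Y_n$, and all accumulation points of such sequences lie in $Y$. Every sequence has a convergent subsequence, and a limit of subgroups is a closed subgroup. Inside a fixed compact set this is Hausdorff convergence, and it commutes with sums and differences.

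Coverings also pass to the limit. Suppose that $Y_n\to Y$ and $Y_n'\to Y'$ inside a fixed compact set, and that $Y_n$ is $c$-covered by $Y_n'$. The shifts can be taken in $Y_n-Y_n'$, so they converge along a subsequence, and $Y$ is $c$-covered by $Y'$. In Lemma \ref{lem:grid} we have $U_n\to\overline U$, so in that setting
\begin{equation}\label{eq:approx}
jB\text{ is $K^{2j+1}$-covered by }B\qquad(j\ge1).
\end{equation}

\subsection{Cut-and-project sets}
For $\Delta\le H\times\RR^n$ and $\Omega\subset\RR^n$, let $\Delta[\Omega]$ be the projection of $\Delta\cap(H\times\Omega)$ to $H$.

\begin{lemma}\label{lem:realise}
Fix a model and a closed subgroup $\Delta\le H\times\RR^n$ such that $\Delta[\Omega]$ is relatively compact for every bounded $\Omega$. Let $\Omega$ be open and bounded, and suppose that $M=\Lambda(\Delta[\Omega])$ has $D^+(M)>0$. Then $M$ is a cut-and-project set with at most $n$ internal dimensions. If $\Omega$ is symmetric and convex, then $M$ is $O_n(1)$-covered by a cut-and-project set $M'\subset M$ whose window is a cube of dimension at most $n$.
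\end{lemma}

\begin{proof}
Put $\Gamma=\{(x,u)\in\Lambda\times\RR^n:(x^*,u)\in\Delta\}$, so that $M=\pi_1(\Gamma\cap(\RR^d\times\Omega))$. By \eqref{eq:model}, $x$ takes finitely many values on each bounded subset of $\Gamma$. Hence $\Gamma$ is closed, and its identity component is $\{0\}\times V$ for a subspace $V$.

If a linear form $\xi(x)+\zeta(u)$ vanishes on $\Gamma$, then $\xi$ is bounded on $M$. Since $0<D^+(M)<\infty$, this forces $\xi=0$. So $\Gamma$ spans a space of the form $\RR^d\times V'$. The image of $\Gamma$ in $\RR^d\times(V'/V)$ is therefore a lattice, and it defines $M$ with window $\Omega'$, the image of $\Omega\cap V'$.

If $\Omega$ is symmetric and convex, then so is $\Omega'$. By John's theorem, $(-1,1)^e\subset\Omega'\subset[-e,e]^e$ in suitable coordinates. Let $M'$ have window $(-1,1)^e$. Since $\Omega'$ is $O_n(1)$-covered by $(-\frac12,\frac12)^e$, the set $M$ is $O_n(1)$-covered by $M'$.
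\end{proof}

\begin{proposition}\label{prop:opt}
For all $d,e\ge1$ there is a relatively dense $A\subset\RR^d$ with $D^+(A-A)\le2^eD^-(A)<\infty$ which is not covered by finitely many translates of a cut-and-project set with fewer than $e$ internal dimensions.
\end{proposition}

\begin{proof}
Let $A$ be given by an irreducible lattice $\Gamma\subset\RR^{d+e}$ and the window $(-1,1)^e$. Then $A-A$ lies in the set with window $(-2,2)^e$. For such windows the uniform density exists and is proportional to the volume \cite[Ch.~7]{BG}, which gives the inequality.

A cut-and-project set with fewer internal dimensions lies in a group of rank less than $d+e$. If finitely many of its translates covered $A$, the points of $\Gamma$ above $A$ would lie in finitely many level sets of a non-zero linear form $\xi(x)+\zeta(u)$ which is integral on $\Gamma$. We have $\xi\ne0$ because $\pi_2(\Gamma)$ is dense. But $\xi$ would be bounded on $A$, contradicting relative density.
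\end{proof}

\section{Proof of the main theorem}

In this section we prove Theorem \ref{thm:sharp}. We begin with the transfer to a Lie group, which is also used for Theorem \ref{thm:poly}.

\begin{proposition}\label{prop:model}
Let $A$ satisfy \eqref{eq:hyp} and let $K'>K$. There are a model with $A\subset\Lambda$ and an open relatively compact set $U\subset H$ such that $A^*$ is $K'$-covered by $B=\overline{U-U}$, and
\[
\mu(B)<K'\min\big(\mu(U),D^+(A)\big).
\]
\end{proposition}

\begin{proof}
Put $\delta=D^+(A)$. The first step is purely qualitative.

\smallskip
\textbf{Claim 1.} \textit{There are a subgroup $\Lambda\le\RR^d$ containing $A$ and a homomorphism $\varphi\colon\Lambda\to\RR^s$, for some $s\ge0$, such that the graph of $\varphi$ is a lattice and $\varphi(A)$ is bounded.}

\begin{proof}
Here implied constants may depend on $A$ and $K$. Choose cubes $Q_n$ of volumes $v_n\to\infty$ such that $A_n=A\cap Q_n$ satisfies $|A_n|/v_n\to\delta$. After passing to a subsequence, $\gamma(x)=\lim|A_n\cap(A_n+x)|/v_n$ exists for all $x$ in the countable set $A-A$. Let $m=\lfloor K\rfloor+2$ and $P=\{x\in A-A:\gamma(x)\ge\delta/m^2\}$. This set is symmetric and contains $0$.

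Suppose that $a_1,\dots,a_m\in A$ have pairwise differences outside $P$. Then $\bigcup_i(A_n-a_i)$ has at least $((m-1)\delta-o(1))v_n$ elements. It lies in $A-A$ and in a cube of volume $(1+o(1))v_n$, which contradicts \eqref{eq:hyp}. Hence finitely many translates of $P$ cover $A$.

Let $x=p_1+\dots+p_4$ with $p_i\in P$. For large $n$ there are $\gg v_n^4$ tuples $(a_i)\in A_n^4$ with $a_i-p_i\in A_n$, with an implied constant independent of $x$. Put $b_i=a_i-(a_{i+1}-p_{i+1})$, with indices modulo $4$. The $b_i$ sum to $x$, and together with $a_1$ they determine the tuple. So $x$ has $\gg v_n^3$ representations as a sum of four elements of $A_n-A_n$. On the other hand, since $D^+(A-A)<\infty$, only $O(v_n^3)$ such quadruples have their sum in any given unit cube. Thus $D^+(4P)<\infty$, and so $D^+(2A-2A)<\infty$.

Let $Q$ be a unit cube. The set $A+Q$ asymptotically fills a positive proportion of $Q_n$, and every fixed translate fills the same proportion. So there is a finite maximal family of disjoint translates $A+Q+t_i$. The sets $A-A+Q-Q+t_i$ then cover $\RR^d$, so $A-A$ is relatively dense.

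Theorem \ref{thm:meyer} now applies to $A-A$. It gives $A\subset F+M$, where $F$ is finite and $M$ comes from an irreducible lattice $\Gamma\subset\RR^{d+e}$. Let $\Lambda$ be generated by $F$ and $L=\pi_1(\Gamma)$. Write $\Lambda\cong L'\oplus\ZZ^r$, where $L'$ contains $L$ with finite index. The map $\pi_2\circ(\pi_1|_\Gamma)^{-1}$ extends to a homomorphism $L'\to\RR^e$. Its direct sum with the inclusion $\ZZ^r\to\RR^r$ is the required $\varphi$.
\end{proof}

Choose $s$ elements of $\Lambda$ whose images form a basis of $\RR^s$, replace them by large multiples, and change coordinates. We may thus assume that $\varphi$ maps a subgroup $\Lambda_0$ isomorphically onto $\ZZ^s$, and that $\|\varphi(a)\|\le1/10$ for $a\in A$. Let $x\mapsto\bar x$ be the quotient map onto $G=\Lambda/\Lambda_0$. Then $\varphi$ induces a homomorphism $\theta\colon G\to\TT^s$.

Let $T\colon\RR^s\to\RR^d$ be the linear map with $T\varphi(x)=x$ on $\Lambda_0$. The homomorphism $\bar x\mapsto x-T\varphi(x)$ has finite kernel, and its image is a lattice in $\RR^d$. Preimages of large cubes are therefore F\o lner sets in $G$, of cardinality asymptotic to $c$ times the volume, for some $c>0$. Write $d^+$ for upper Banach density in $G$. If $X\subset\Lambda$ and $\varphi(X)$ has diameter less than $1$, then $X$ injects into $G$ and $T\varphi$ is bounded on $X$. For such $X$ we obtain
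\begin{equation}\label{eq:dens}
D^+(X)=c\,d^+(\bar X).
\end{equation}
In particular $\alpha:=d^+(\bar A)=\delta/c$ and $d^+(\bar A-\bar A)\le K\alpha$.

We write $m_Z$ for the Haar probability measure on a compact abelian group $Z$. If a homomorphism $\tau\colon G\to Z$ has dense image, then by equidistribution $d^+(\tau^{-1}Y)$ is at least $m_Z(Y)$ for open $Y$, and at most $m_Z(Y)$ for closed $Y$.

\smallskip
\textbf{Claim 2.} \textit{There are a compact abelian Lie group $Z$, a homomorphism $\tau\colon G\to Z$ with dense image, a continuous homomorphism $\chi\colon Z\to\TT^s$ with $\chi\tau=\theta$, an open set $U_0\subset\{\|\chi\|<1/9\}$ and a set $F\subset A$ with $|F|\le K'$, such that}
\[
m_Z(\overline{U_0-U_0})<K'\min(m_Z(U_0),\alpha),\qquad \tau(\bar A)\subset\tau(\bar F)+U_0-U_0.
\]

\begin{proof}
We use the correspondence principle and the Kronecker factor; see \cite{Fu,BF}. Let $G$ act on $2^G\times\TT^s$ by $T_g(\omega,t)=(\omega-g,t+\theta(g))$, and restrict to the orbit closure of $x_0=(\bar A,0)$. For a clopen set $E'$, the maximum of $\nu(E')$ over invariant probability measures equals $d^+\{g:T_gx_0\in E'\}$, and it is attained at an ergodic measure. Let $E=\{(\omega,t):0\in\omega\}$, and fix an ergodic $\nu$ with $\nu(E)=\alpha$. Note that $\|t\|\le1/10$ on $E$.

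The Kronecker factor is a measure-preserving map $\pi$ to a compact metrisable abelian group $Z$ with $\pi T_g=\pi+\tau(g)$, where $\tau\colon G\to Z$ is a homomorphism with dense image. Define $f\colon Z\to[0,1]$ by $f\circ\pi=\EE(1_E\mid\pi)$, and let $\psi$ be the continuous function $\psi(z)=\int f(y)f(y+z)\,dm_Z(y)$. We need two standard properties. Every eigenvalue of the action has the form $\xi\circ\tau$ with $\xi\in\widehat Z$. Also, for each $\varepsilon>0$,
\begin{equation}\label{eq:kvn}
d^+\{g:|\nu(E\cap T_g^{-1}E)-\psi(\tau g)|>\varepsilon\}=0.
\end{equation}

The characters of the coordinate $t$ are eigenfunctions, so $\theta=\chi\tau$ for a continuous homomorphism $\chi$. The function $t-\chi\pi$ is invariant and takes values in $\overline{\theta(G)}=\chi(Z)$. After translating $\pi$, we have $t=\chi\pi$ almost everywhere. We may therefore take $f=0$ wherever $\|\chi\|>1/10$.

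If the open set $E\cap T_g^{-1}E$ is non-empty, then it meets the orbit of $x_0$, and so $g\in\bar A-\bar A$. By \eqref{eq:kvn} and equidistribution, $m_Z\{\psi>\varepsilon\}\le K\alpha$ for all $\varepsilon>0$. Hence $m_Z\{\psi>0\}\le K\alpha$.

Let $Y=\{f>0\}$. For neighbourhoods $O_n$ shrinking to $0$, the functions $m_Z(Y\cap(y+O_n))/m_Z(O_n)$ tend to $1_Y(y)$ in $L^1$, and so almost everywhere along a subsequence. Let $Y'$ be the set of points of $Y$ where this subsequence tends to $1$. For $y,y'\in Y'$, the set $(Y-y)\cap(Y-y')$ has positive measure, so $\psi(y'-y)>0$. Choose a compact $S\subset Y'$ with $\int_Sf\,dm_Z>K\alpha/K'$. Then
\begin{equation}\label{eq:S}
m_Z(S-S)\le K\alpha<K'\min(m_Z(S),\alpha).
\end{equation}

Suppose that $F\subset A$ is finite and the sets $S-\tau(\bar a)$, $a\in F$, are disjoint. The sets $T_{\bar a}^{-1}(E\cap\pi^{-1}S)$ are then disjoint up to null sets, and each has measure $\int_Sf\,dm_Z$. They lie in the clopen set $\bigcup_{a\in F}T_{\bar a}^{-1}E$, whose measure is at most $d^+(\bar A-\bar F)\le K\alpha$. So $|F|\le K'$. For a maximal $F$ we get $\tau(\bar A)\subset\tau(\bar F)+S-S$.

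Finally, let $U_0=S+O$ for a small open neighbourhood $O$ of $0$. The required inequality follows from \eqref{eq:S} by outer regularity. We may define $O$ by finitely many characters, including the coordinates of $\chi$. Dividing $Z$ by their common kernel makes it a Lie group.
\end{proof}

Now put
\[
H=\{(z,u)\in Z\times\RR^s:\chi(z)=u\bmod\ZZ^s\},\qquad x^*=(\tau(\bar x),\varphi(x)).
\]
The group $H$ is elementary. The projection $H\to Z$ is a covering, and it is injective on every set on which $u$ has diameter less than $1$. Let $\mu$ be the Haar measure which corresponds locally to $c\,m_Z$. For compact sets of this kind, \eqref{eq:model} follows from \eqref{eq:dens} and equidistribution. Any compact set can be cut into finitely many such pieces with null overlaps, using a generic grid in $\RR^s$. So we have a model.

Let $U=\{(z,u)\in H:z\in U_0,\ \|u\|<1/9\}$, which projects onto $U_0$. The sets $U$, $B$ and $A^*-A^*$ all lie in $\{\|u\|<1/3\}$, where the projection is injective. The conclusions of Claim 2 therefore lift to those of the proposition.
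\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k=\lfloor\log_2K\rfloor$ and apply Proposition \ref{prop:model} with $K'=(K+2^{k+1})/2$. By Lemmas \ref{lem:grid} and \ref{lem:bilu}, for large $n$ there is a coset progression $P_n\subset H$ of rank $k$ such that $U_n$ is $O_K(1)$-covered by $P_n$, and $P_n$ is $c_1$-covered by $B$, where $c_1=O_K(1)$. Write $P_n$ as in \eqref{eq:prog}. We may assume that $v_i=0$ whenever $L_i<c_1$, since this costs only a further factor $O_K(1)$ in the first covering.

Let $|h|$ be the norm of the image of $h\in H$ under a fixed proper continuous homomorphism to a Euclidean space. If $L_i\ge c_1$, then one translate of $B$ contains $jv_i$ for at least $(2L_i+1)/c_1$ integers $j\in[-L_i,L_i]$. Two of these integers differ by at least $L_i/c_1$. Hence $L_i|v_i|\le R:=2c_1\max_{h\in B}|h|$ for all $i$ and $n$.

Following the construction in \cite{Ko}, consider the groups
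\[
\Delta_n=\Big\{\Big(z+\sum_ij_iv_i,\ (j_i/L_i)_{i\le k}\Big):z\in N,\ j\in\ZZ^k\Big\}\le H\times\RR^k.
\]
Every $(h,u)\in\Delta_n$ has $|h|\le kR\|u\|$, and $\Delta_n[[-t,t]^k]=tP_n$ for positive integers $t$. Pass to a subsequence along which $\Delta_n\to\Delta$ and $P_n\to P$. The same inequality holds on $\Delta$, so Lemma \ref{lem:realise} applies to $\Delta$. The set $P$ is compact and symmetric, and
\[
\Delta[(-t,t)^k]\subset tP\subset\Delta[[-t,t]^k].
\]

By Section \ref{ssec:limits}, $\overline U$ is $O_K(1)$-covered by $P$, so $A^*$ is $O_K(1)$-covered by $2P$. Thus $A$ is $O_K(1)$-covered by $\Lambda(4P)$, which lies in $M=\Lambda(\Delta[(-5,5)^k])$. In particular $D^+(M)>0$. Also $M-M\subset\Lambda(10P)$, and $10P$ is $10^kc_1$-covered by $B$. By \eqref{eq:model},
\[
D^+(M-M)\le10^kc_1K'D^+(A).
\]
The set $M'\subset M$ from Lemma \ref{lem:realise} has all the required properties.
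\end{proof}

\section{Quantitative estimates}\label{sec:quant}

For Theorem \ref{thm:poly}, the following statement takes the place of Lemma \ref{lem:bilu}. All implied constants in this section are absolute.

\begin{theorem}\label{thm:finite}
Let $K\ge2$, and let $A$ be a finite non-empty subset of an abelian group with $|A-A|\le K|A|$. There are subgroups $N\le G$, with $N$ finite, such that $A$ is $K^{O(1)}$-covered by $G$, $N$ is $K^{O(1)}$-covered by $A-A$, and $G/N$ is generated by $O(\log K)$ elements.
\end{theorem}

The proof builds on several earlier ideas. Minimising a penalised entropic doubling, and combining the row and column sums of an array with the entropic Balog--Szemer\'edi--Gowers lemma, come from \cite{GGMT1,GGMT2}. The slow growth of sums of a minimiser was exploited in \cite{Ra}. Rank is detected by reduction modulo a prime as in \cite{GMT}, and dilates are handled by binary expansion as in \cite{Bu}. To obtain uniformity in the torsion, we use approximate invariance under multiplication by $2$ where \cite{GGMT2} uses a torsion relation.

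\subsection{Entropy}
Random variables take finitely many values, and $\Ent$ and $\Inf$ denote entropy and mutual information. Summands are independent unless a coupling is specified. For a random variable $X$ in an abelian group, $aX$ is its multiple by the integer $a$. With $X_i$ independent copies of $X$, put
\[
X^{(t)}=X_1+\dots+X_t,\qquad P_jX=X_0+2X_1+\dots+2^{j-1}X_{j-1}.
\]
These two operations commute in distribution. Define
\[
u(X,Y)=\Ent(X+Y)-\Ent(Y)=\Inf(X;X+Y),\qquad\sigma(X)=\Ent(X^{(2)})-\Ent(X).
\]
Data processing gives, for every homomorphism $\chi$,
\begin{gather*}
u(X,Y+Z)\le u(X,Y),\qquad u(\chi X,\chi Y)\le u(X,Y),\\
u(X+Z,Y)\le u(X,Y)+u(Z,Y).
\end{gather*}
We use these inequalities freely. They imply that $\sigma$ is subadditive and does not increase under homomorphisms, and that $t\mapsto\Ent(X^{(t)})$ is concave.

Let $a=\sum_{i<j}\epsilon_i2^i$ with $\epsilon_i\in\{0,1\}$. Then $aX+P_jY$ is a function of the variables $\epsilon_iX+Y_i$, which are conditionally independent given $X$. Hence
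\begin{equation}\label{eq:dilate}
u(aX,P_jY)\le j\,u(X,Y)\qquad(0\le a<2^j).
\end{equation}
The same argument gives $u(2X,X^{(2)})\le2\sigma(X)$, and so $u(2X,X)\le3\sigma(X)$. Moreover $u(2^{j+1}X,P_{j+1}X)\le u(2^{j+1}X,2P_jX)\le u(2^jX,P_jX)$. Thus
\begin{equation}\label{eq:concave}
j\mapsto\Ent(P_jX)\text{ is concave, with increments in }[0,3\sigma(X)].
\end{equation}
Finally, the entropic Balog--Szemer\'edi--Gowers lemma \cite[Lem.~A.2]{GGMT1} states that for possibly dependent $T,T'$,
\begin{equation}\label{eq:bsg}
\EE_z\,\sigma(T\mid T+T'=z)\le3\Inf(T;T')+2\Ent(T+T')-\Ent(T)-\Ent(T'),
\end{equation}
where $z$ is distributed as $T+T'$.

\subsection{Tame random variables}
Call a pair of distributions $(X,X')$ \emph{$\eta$-tame} if
\[
\Inf(X+X';W,W')\le\tfrac{1+\eta}2\big(\Inf(X;W)+\Inf(X';W')\big)
\]
whenever $(X,W)$ and $(X',W')$ are independent of each other. Here $W$ may depend on $X$ in any way, and $W'$ on $X'$. Call $X$ $\eta$-tame if the pair $(X,X)$ is.

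\begin{lemma}\label{lem:closure}
Translates, homomorphic images and independent sums of $\eta$-tame variables are $\eta$-tame. If $(X,X')$ is an $\eta$-tame pair, then $X+X'$ is $\eta$-tame.
\end{lemma}

\begin{proof}
We prove the closure properties for pairs. Translates are trivial. For a homomorphism $\chi$, extend a given coupling $(\chi X,W)$ so that $W$ and $X$ are conditionally independent given $\chi X$. Then $\Inf(X;W)=\Inf(\chi X;W)$. Do the same for $X'$ and apply data processing.

Next let $(X,X')$ and $(Y,Y')$ be tame. Take independent triples $(X,Y,W)$ and $(X',Y',W')$, with $X$ independent of $Y$ and $X'$ of $Y'$. By the chain rule,
\[
\Inf(X+X',Y+Y';W,W')\le\Inf(X+X';W,W')+\Inf\big(Y+Y';(W,X),(W',X')\big).
\]
Apply tameness to both terms, and note that $\Inf(X;W)+\Inf(Y;W,X)=\Inf(X,Y;W)$. This shows that $((X,Y),(X',Y'))$ is tame in the product group. Hence so is its image $(X+Y,X'+Y')$. For the last assertion, take $(Y,Y')$ to be the pair $(X',X)$.
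\end{proof}

Let $X$ be $\eta$-tame, and let $(X_i,W_i)$, $1\le i\le2^l$, be independent copies of $(X,W)$. Induction on $l$ gives
\begin{equation}\label{eq:iterate}
\Inf\Big(\sum_iX_i;(W_i)_i\Big)\le(1+\eta)^l\,\Inf(X;W).
\end{equation}
Taking $W$ to be the sum of $X$ and an independent copy, we obtain
\begin{equation}\label{eq:slow}
\sigma(X^{(2^l)})\le(1+\eta)^l\sigma(X).
\end{equation}

\begin{lemma}\label{lem:regular}
Let $\rho\ge0$ be a continuous function on the distributions on a finite subset $E$ of an abelian group, such that $\rho+\Ent$ is concave. Let $\eta>0$, let $Y$ take values in $E$, and put $\tau=\sigma(Y)+\eta\rho(Y)$. There are $Y_1,Y_2$ with values in $E$ such that $Y_1+Y_2$ is $\eta$-tame and
\[
\sigma(Y_1+Y_2)\le2\tau,\qquad\rho(Y_1)+\rho(Y_2)\le2\tau/\eta.
\]
\end{lemma}

\begin{proof}
By compactness, choose $Y_1,Y_2$ minimising
\[
\tfrac12\big(u(Y_1,Y_2)+u(Y_2,Y_1)\big)+\tfrac\eta2\big(\rho(Y_1)+\rho(Y_2)\big).
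\]
The minimum is at most $\tau$, and $\sigma(Y_1+Y_2)\le u(Y_1,Y_2)+u(Y_2,Y_1)$. This gives both bounds. The functional equals
\[
\Ent(Y_1+Y_2)-\tfrac{1+\eta}2\sum_i\Ent(Y_i)+\tfrac\eta2\sum_i(\rho+\Ent)(Y_i).
\]
Given independent pairs $(Y_i,W_i)$, condition on the values of $W_1,W_2$ and average. The functional does not decrease, and by concavity its last term does not increase. This says that $(Y_1,Y_2)$ is $\eta$-tame. Now apply Lemma \ref{lem:closure}.
\end{proof}

The next lemma is the main step. It shows that summation reduces the doubling of a tame variable which is almost invariant under multiplication by $2$.

\begin{lemma}\label{lem:key}
There are absolute constants $\eta_0,c\in(0,1)$ and integers $b,m,q\ge4$ such that every $\eta_0$-tame $Z$ satisfies
\[
\sigma(Z^{(q)})\le(1-c)\sigma(Z)+2\max\big(0,\ \Ent(P_bZ^{(m)})-\Ent(Z^{(bm)})\big).
\]
\end{lemma}

\begin{proof}
Let $b$ be a sufficiently large power of $2$, and put
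\[
n=2^{b-1},\quad m=b2^n,\quad q=2^{2n},\quad c=\frac1{5bn},\quad L=4\log_2b+5.
\]
Define $\eta_0>0$ by $(1+\eta_0)^{2n}=1+c$. Write $D=\sigma(Z)$, $h(t)=\Ent(Z^{(t)})$ and $h_0=h(2^n)$. Suppose that the conclusion fails. Applying \eqref{eq:slow} to $Z$ and to $Z^{(2^i)}$, we find that $D>0$ and
\begin{gather}
(1-2c)D\le h(2^{i+1})-h(2^i)\le(1+c)D\qquad(0\le i\le2n),\label{eq:flat}\\
\Ent(P_bZ^{(m)})\le h(bm)+D.\label{eq:invariant}
\end{gather}
Take independent copies $Z_x$ of $Z$, indexed by $x\in\{0,1\}^n$. Using these same copies, define
\[
S=\sum_xZ_x,\qquad T_I=\sum_x\Big(\sum_{i\in I}x_i\Big)Z_x\qquad(I\subset\{1,\dots,n\}).
\]
Let $S'$ be an independent copy of $S$.

\smallskip
\textbf{Claim 1.} \textit{If $I,J$ are disjoint and non-empty, then $\Inf(T_I;T_J\mid S)\le D/b$.}

\begin{proof}
Arrange the $Z_x$ in an array whose $a=2^{|I|}$ rows are indexed by $x|_I$ and whose $a'=2^n/a$ columns are indexed by the other coordinates. Let $R$ and $C=(C_j)$ be the vectors of row sums and column sums. Then $T_I$ is a function of $R$, $T_J$ is a function of $C$, and $S$ is a function of either.

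Let $R_j$ be the vector of row sums restricted to the columns $j,\dots,a'$. Revealing all entries of the earlier columns gives $\Inf(C_j;R\mid C_1,\dots,C_{j-1})\le\Inf(C_j;R_j)$. For $j=a'$ this is at most $h(a)$. For $j<a'$, by \eqref{eq:iterate}, it is at most $(1+c)(h(a'-j+1)-h(a'-j))$. Summing over $j$,
\[
\Inf(R;C\mid S)=\Inf(R;C)-h(aa')\le(1+c)\big(h(a')-h(1)\big)-\big(h(aa')-h(a)\big).
\]
By \eqref{eq:flat}, the right-hand side is at most $n((1+c)^2-1+2c)D\le5cnD=D/b$.
\end{proof}

\textbf{Claim 2.} \textit{For every $I$ we have $\Ent(T_I+S')\le h_0+LD$.}

\begin{proof}
Let $V=P_bZ^{(m)}$. By concavity of $h$ and \eqref{eq:flat},
\[
u(Z,Z^{(m)})\le\tfrac2m\big(h(m)-h(m/2)\big)\le4D/m.
\]
The coefficients in $T_I$ lie in $[0,2^b)$, so \eqref{eq:dilate} gives $u(T_I,V)\le2^nb\cdot4D/m=4D$. Since $bm=b^22^n$, the bounds \eqref{eq:flat} and \eqref{eq:invariant} give $\Ent(V)\le h_0+(4\log_2b+1)D$. Finally, $V$ has a copy of $S$ as an independent summand, so $\Ent(T_I+S')\le\Ent(T_I+V)$.
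\end{proof}

\textbf{Claim 3.} \textit{There is a $(1/b)$-tame $Y'$ with $\sigma(Y')\le16LD/b$ such that $u(Y',S')$ and $u(S',Y')$ are at most $16LD$.}

\begin{proof}
Let $t_l=\Ent(T_I\mid S)$ for $|I|=l$. We have $t_1=2h(2^{n-1})-h_0\ge h_0-3D$, and $t_n\le h_0+LD$ by Claim 2. For disjoint $I,J$ of size $l$ we have $T_{I\cup J}=T_I+T_J$, so Claim 1 gives $t_{2l}\ge\Ent(T_I\mid T_J,S)\ge t_l-D/b$. There are $b-1$ doublings between $1$ and $n$. Hence some power of two $l\le n/2$ satisfies
\[
t_{2l}-t_l\le\frac{(L+3)D}{b-1}\le\frac{2LD}b,\qquad t_l\ge h_0-4D.
\]
Fix disjoint $I,J$ of this size. Let $Y$ be the conditional distribution of $T_I$ given the values of $S$ and $T_{I\cup J}$, and let $\EE$ denote the average over these values. Applying \eqref{eq:bsg} conditionally on $S$ gives
\[
\EE\,\sigma(Y)\le3D/b+2(t_{2l}-t_l)\le5LD/b.
\]
We also have
\[
\EE\,\Ent(Y)=\Ent(T_I,T_J\mid S)-t_{2l}\ge2t_l-D/b-t_{2l}\ge h_0-5D,
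\]
and $\EE\,\Ent(Y+S')\le h_0+LD$ by Claim 2. Put
\[
\rho(Y)=u(Y,S')+u(S',Y)=2\Ent(Y+S')-\Ent(Y)-h_0.
\]
Then $\rho+\Ent$ is concave and $\EE\,\rho(Y)\le(2L+5)D\le3LD$. So for some value of the conditioning, $\sigma(Y)+\rho(Y)/b\le8LD/b$. Apply Lemma \ref{lem:regular} with $\eta=1/b$ and put $Y'=Y_1+Y_2$. Both $u(Y',S')$ and $u(S',Y')$ are at most $\rho(Y_1)+\rho(Y_2)\le16LD$.
\end{proof}

Let $s=160L$. As $b$ is large, $s\le n$ and $(1+1/b)^{2s}\le2$. The numbers $v_i=\Ent(Y'+Z^{(2^i)})$ are non-decreasing and at least $\Ent(Y')$. By Claim 3,
\[
v_n\le\min(\Ent(Y'),h_0)+sD/10.
\]
So $v_{i+1}-v_i\le D/10$ for some $i$ with $n-s\le i<n$. The variable $V=Y'+Z^{(2^i)}$ is $(1/b)$-tame, because $\eta_0\le1/b$, and
\[
\sigma(V)\le v_{i+1}-v_i+\sigma(Y')\le D/8.
\]
By \eqref{eq:slow}, each of the first $2s$ doublings of $V$ adds at most $D/4$ to the entropy. Since $i+2s\ge n+s$,
\[
h(2^{n+s})\le\Ent\big(V^{(2^{2s})}\big)\le v_n+sD/2\le h_0+\tfrac35sD.
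\]
But \eqref{eq:flat} gives $h(2^{n+s})\ge h_0+(1-2c)sD$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:prime}
Let $G$ be a finite abelian group with $pG=0$ for a prime $p$. Let $X$ be $\eta_0$-tame, and suppose that its support contains $0$ and generates $G$. Then
\[
\log|G|\le\Ent(X)+O(\sigma(X)\log p).
\]
\end{proposition}

\begin{proof}
Put $k=\sigma(X)$ and $j=\lceil\log_2p\rceil+1$. For $i\ge0$ consider the tame variables $Z_i=P_jX^{(q^i)}$, and let $E_i=\Ent(Z_i)-\Ent(X)$ and $D_i=\sigma(Z_i)$. Then $E_0\le3jk$, $D_0\le jk$ and $E_{i+1}\le E_i+qD_i$.

Write $Y=X^{(q^i)}$. By \eqref{eq:concave},
\[
u(2^jP_bY,Z_i)=\Ent(P_{j+b}Y)-\Ent(P_jY)\le bE_i/(j-1).
\]
The variable $P_bZ_i^{(m)}$ is a sum of independent copies of $2^lY$ with $l<j+b$, and each $l$ occurs at most $bm$ times. Therefore
\[
\Ent(P_bZ_i^{(m)})\le\Ent\big((P_{j+b}Y)^{(bm)}\big)\le\Ent(Z_i^{(bm)})+b^2mE_i/(j-1).
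\]
Lemma \ref{lem:key} now gives $D_{i+1}\le(1-c)D_i+O(E_i/j)$. So $\Psi_i=E_i+(q/c)D_i$ satisfies $\Psi_{i+1}\le(1+O(1/j))\Psi_i$. After $j$ steps we obtain
\[
E_j\le\Psi_j=O(\Psi_0)=O(jk).
\]

By concavity, $u(X,X^{(q^j)})\le E_j/(q^j-1)$. Since $q^j-1\ge jp$, \eqref{eq:dilate} gives $u(aX,Z_j)\le E_j/p$ for $0<a<p$. Let $Z=\sum_{a=1}^{p-1}aX_a$, with $X_a$ independent copies of $X$. This variable is $\eta_0$-tame, and
\[
\Ent(X)\le\Ent(Z)\le\Ent(Z^{(2)})\le\Ent(Z^{(2)}+Z_j)\le\Ent(X)+3E_j.
\]
If $p$ is odd then $2Z$ has the same distribution as $Z$, and if $p=2$ then $2Z=0$. In both cases the error term in Lemma \ref{lem:key} vanishes for every $Z^{(q^i)}$. Hence $\sigma(Z^{(q^i)})\le(1-c)^i\sigma(Z)$, and
\[
\Ent(Z^{(q^i)})\le\Ent(Z)+(q/c)\sigma(Z)\le\Ent(X)+O(jk)
\]
for all $i$. As $i\to\infty$, the distribution of $Z^{(q^i)}$ tends to the uniform distribution on $G$.
\end{proof}

\subsection{Subgroups of logarithmic rank}
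We apply Proposition \ref{prop:prime} twice, the second time in the dual group.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $k=\log K$. Apply Lemma \ref{lem:regular} to the uniform distribution on $A$, with $\rho=\log|A|-\Ent$ and $\eta=\eta_0$. Since $|2A|\le K^2|A|$, we obtain $X_1,X_2$ with values in $A$ such that $X=X_1+X_2$ is $\eta_0$-tame and
\begin{equation}\label{eq:X}
\sigma(X)=O(k),\qquad\log|A|-O(k)\le\Ent(X_1)\le\Ent(X)\le\log|A|+O(k).
\end{equation}
Translate $X$ so that its support $E$ contains $0$, and let $G$ be the group generated by $E$. The set $E$ lies in a translate of $2A$ and has at least $K^{-O(1)}|A|$ elements. So $A$ is $K^{O(1)}$-covered by $E-E\subset G$, and $|2E-E|\le L|E|$ for some $L=K^{O(1)}$. For every prime $p$, Proposition \ref{prop:prime} applied to $X\bmod pG$ gives
\begin{equation}\label{eq:modp}
|G/pG|\le p^{O(k)}\,|E\bmod pG|.
\end{equation}
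Write $G=\ZZ^r\times\Phi$ with $\Phi$ finite. Letting $p\to\infty$ shows that $r=O(k)$.

Let $\ell$ be a prime which is sufficiently large in terms of $K$ and $E$, and put $G'=(\ZZ/\ell\ZZ)^r\times\Phi$. Then $E$ injects into $G'$, and we keep the name $E$ for its image. The bound \eqref{eq:modp} holds in $G'$ as well, for the same reason. For $\xi\in\widehat{G'}$ and $x\in G'$ put
\[
g(\xi)=\big|\EE_{y\in E}\,\xi(y)\big|^2,\qquad\phi(x)=\sum_\xi g(\xi)\xi(x),\qquad n=\sum_\xi g(\xi)=\frac{|G'|}{|E|}.
\]
The function $\phi$ has mean $1$, takes values in $[0,n]$ and is supported on $E-E$. For every subgroup $\Theta\le\widehat{G'}$ and every character $\xi_0$, it follows that
\begin{equation}\label{eq:poisson}
\sum_{\xi\in\xi_0+\Theta}g(\xi)=\EE_{x\in\Theta^\perp}\phi(x)\overline{\xi_0(x)}\le n\,\frac{|(E-E)\cap\Theta^\perp|}{|\Theta^\perp|}.
\end{equation}

By H\"older's inequality,
\[
\sum_{\xi_1+\xi_2=\xi_3+\xi_4}g(\xi_1)g(\xi_2)g(\xi_3)g(\xi_4)=\EE\,\phi^4\ge n^3/L^3.
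\]
Let $\Xi=\{g\ge1/(8L^3)\}$, so that $|\Xi|\le8L^3n$. Terms with some $\xi_i\notin\Xi$ contribute at most $n^3/(2L^3)$. As $g\le1$, the equation has at least $n^3/(2L^3)$ solutions in $\Xi$, and in particular $|\Xi|\ge n/(2L)$. The Balog--Szemer\'edi--Gowers theorem gives $\Xi'\subset\Xi$ with $|\Xi'|\ge K^{-O(1)}n$ and $|\Xi'-\Xi'|\le K^{O(1)}|\Xi'|$.

Repeat the first step with $\Xi'$ in place of $A$. This gives $Y_1,Y_2$ with values in $\Xi'$ such that $Y=Y_1+Y_2$ is $\eta_0$-tame and satisfies the analogue of \eqref{eq:X}. Translate $Y$ so that its support contains $0$. Let $\Theta$ be the group generated by this support, and put $N=\Theta^\perp$.

The support of $Y_1$ lies in one coset of $\Theta$, and it consists of at least $K^{-O(1)}n$ elements of $\Xi$. By \eqref{eq:poisson},
\begin{equation}\label{eq:N}
|(E-E)\cap N|\ge K^{-O(1)}|N|.
\end{equation}
In particular $|N|<\ell$, so $N\le\Phi$. Since $\ell$ is large, an element of $E-E\subset G$ whose image in $G'$ lies in $\Phi$ is itself in $\Phi$. Thus \eqref{eq:N} also holds in $G$. By the covering lemma, $N$ is $K^{O(1)}$-covered by $2E-2E\subset4(A-A)$, and hence by $A-A$.

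It remains to bound the number of generators. Fix a prime $p$, and let $\Theta_p$ be the group of characters killed by $p$, so that $\Theta_p^\perp=pG'$. We have
\[
|(E-E)\cap pG'|\cdot|E\bmod pG'|\le|2E-E|\le L|E|.
\]
Together with \eqref{eq:modp} and \eqref{eq:poisson}, this bounds the sum of $g$ over any coset of $\Theta_p$ by $p^{O(k)}$. So each such coset contains at most $p^{O(k)}$ elements of $\Xi$, and
\[
\Ent(pY)\ge\Ent(pY_1)\ge\Ent(Y_1)-O(k\log p)\ge\Ent(Y)-O(k\log p).
\]
Let $Y'$ be an independent copy of $Y$, and let $j=\lceil\log_2p\rceil+1$. The chain rule, \eqref{eq:dilate} and \eqref{eq:concave} give
\[
\Ent(Y\bmod p\Theta)+\Ent(pY')\le\Ent(Y+pY')\le\Ent(P_jY+pY')\le\Ent(Y)+4j\sigma(Y).
\]
Hence $\Ent(Y\bmod p\Theta)=O(k\log p)$, and Proposition \ref{prop:prime} yields $|\Theta/p\Theta|\le p^{O(k)}$. This holds for every $p$, so $\Theta\cong G'/N$ is generated by $O(k)$ elements. The same is then true of its direct factor $\Phi/N$, and of $G/N=\ZZ^r\times\Phi/N$.
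\end{proof}

\subsection{Return to cut-and-project sets}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Apply Proposition \ref{prop:model} with $K'=2K$, and let $H^0=\RR^a\times\TT^m$ be the identity component of $H$. For each large prime $\ell$, apply Lemma \ref{lem:grid} and Theorem \ref{thm:finite} to $U_\ell=U\cap H_\ell$. We obtain subgroups $N_\ell\le G_\ell\le H_\ell$ such that $U_\ell$ meets at most $K^{O(1)}$ cosets of $G_\ell$, the finite group $N_\ell$ is $K^{O(1)}$-covered by $B$, and $G_\ell/N_\ell$ is generated by $r=O(\log K)$ elements.

All the $N_\ell$ lie in the maximal compact subgroup of $H$. Along a subsequence they converge to a compact subgroup $N$, which is $K^{O(1)}$-covered by $B$. Fix a sufficiently large $\ell$ in this subsequence. Then $N_\ell\subset N$, because the Lie group $H/N$ has no small subgroups. Since $H^0$ is open, we also have $N\subset N_\ell+H^0$ and $\overline U\subset U_\ell+H^0$. Let $H'=G_\ell+H^0$. This is an open subgroup containing $N$, and $A^*$ meets at most $K^{O(1)}$ of its cosets.

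The component group of $H'/N$ is a quotient of $G_\ell/N_\ell$, so it is generated by $r$ elements. We claim that $\dim(H'/N)\le2r$. Let $w$ be one of the $a+m$ standard generators of $H_\ell\cap H^0$. As $U$ is open and $\ell$ is large, $U_\ell$ contains a progression with step $w$ which has more terms than there are cosets of $G_\ell$ meeting $U_\ell$. So $jw\in G_\ell$ for some $0<j\le K^{O(1)}<\ell$. It follows that $G_\ell$ contains a copy of $\ZZ^a$, whence $a\le r$. It also follows that $G_\ell$ contains $(\frac1\ell\ZZ/\ZZ)^m$. The image of this group in $G_\ell/N_\ell$ has at most $\ell^r$ elements, so $N\cap\TT^m$ has at least $\ell^{m-r}$ elements killed by $\ell$. Since $\ell$ exceeds the number of components of $N\cap\TT^m$, we get $\dim N\ge m-r$. This proves the claim.

Consequently there is a continuous, open, surjective homomorphism $\psi$ from $J=\RR^{2r}\times\ZZ^r\subset\RR^{3r}$ to $H'/N$. Put
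\[
\Delta=\{(h,u)\in H'\times J:h+N=\psi(u)\},\qquad W=\big((2B+U-U)\cap H'\big)+N.
\]
The group $\Delta$ satisfies the hypothesis of Lemma \ref{lem:realise}. The set $W$ is open, relatively compact and $N$-invariant, so $W/N\subset\psi(J\cap Q)$ for some open cube $Q$. Choose a bounded open $\Omega\subset\RR^{3r}$ with $\Omega\cap J=\psi^{-1}(W/N)\cap Q$. Then $\Delta[\Omega]=W$.

Let $M=\Lambda(W)$. Split $A$ into $K^{O(1)}$ parts, each of which is mapped into one translate of $B$ and one coset of $H'$. Each part lies in a translate of $\Lambda(2B\cap H')\subset M$, so $A$ is $K^{O(1)}$-covered by $M$. In particular $D^+(M)>0$, and by Lemma \ref{lem:realise}, $M$ is a cut-and-project set with at most $3r=O(\log K)$ internal dimensions. Finally, $M-M\subset\Lambda(6B+N)$, and by \eqref{eq:approx} the set $6B+N$ is $K^{O(1)}$-covered by $B$. Therefore
\[
D^+(M-M)\le K^{O(1)}\mu(B)\le K^{O(1)}D^+(A).\qedhere
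\]
\end{proof}

\end{document}
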